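# Unbounded Fredholm operators in von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. Operators as unitaries
3. From Fredholm operators to compact resolvents
4. Properly infinite algebras
5. Diffuse algebras
6. Classifying spaces and spectral flow

References

*Hilbert spaces are complex and separable, and compact spaces are Hausdorff. Standard facts about projections in von Neumann algebras are used without comment; see [Ta], Chapter V.*

## 1. Introduction

**The gap topology.** Two closed operators are close in the *gap topology* if the projections onto their graphs are close in norm. Booss-Bavnbek, Lesch and Phillips [BLP] asked whether the unbounded self-adjoint Fredholm operators, with this topology, form a classifying space for $K^1$. For bounded operators the corresponding result is due to Atiyah and Singer [AS]. Nicolaescu [N] had raised the question over the reals. Joachim [J] answered it affirmatively, also for regular operators on Hilbert modules. Prokhorova [Pr] then showed that the Cayley transform and the graph map are homotopy equivalences onto the usual models of $K$-theory.

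**The semifinite problem.** Let $\mathcal N\subset B(H)$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $\mathcal K$ be the norm closed ideal generated by the projections of finite trace. A closed densely defined operator $T$ affiliated with $\mathcal N$ is *Fredholm*, in the sense going back to Breuer [B], if $T(1+T^*T)^{-1/2}$ is invertible modulo $\mathcal K$. It has *compact resolvent* if $(1+T^*T)^{-1}$ and $(1+TT^*)^{-1}$ belong to $\mathcal K$. Invariant elliptic operators on Galois coverings are the standard examples.

Perera [Pe] and Phillips [Ph] introduced a real-valued spectral flow for bounded operators. For a factor of type II$_\infty$ it classifies loops in the nontrivial component of the space of bounded self-adjoint Fredholm operators. Wahl [W] extended the spectral flow to paths continuous in the gap topology. To our knowledge, the homotopy type of the space in which these paths lie has not been determined, even for factors of type II.

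The earlier proofs do not cover this case. Affiliated operators need not be regular over $\mathcal K$ ([W], Sections 2 and 3), so [J] does not apply. The proof in [Pr] uses coverings by sets of operators with prescribed spectral gaps, while a self-adjoint Fredholm operator in type II may have the whole real line as its spectrum.

We answer the question of [BLP] in the semifinite setting. The answer depends on the algebra, and we find the exact condition.

**The spaces.** Let $\mathcal R_F$ and $\mathcal R_K$ be the spaces of Fredholm operators and of operators with compact resolvent, with the gap topology. Let $\hat{\mathcal R}_F$ and $\hat{\mathcal R}_K$ be their subspaces of self-adjoint operators. Put
$$U_F=\{u\in U(\mathcal N): u+1 \text{ is invertible mod }\mathcal K\},\qquad U_K=\{u\in U(\mathcal N):u-1\in\mathcal K\}.$$
Let $p_0=1\oplus0$ and $p_\infty=0\oplus 1$ in $M_2(\mathcal N)$, and let $G$ be the space of projections unitarily equivalent to $p_0$. Put
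$$G_F=\{p\in G: p-p_0\text{ is invertible mod }M_2(\mathcal K)\},\qquad G_K=\{p\in G:p-p_\infty\in M_2(\mathcal K)\}.$$
These four spaces carry the norm topology. The Cayley transform $\kappa(A)=(A-i)(A+i)^{-1}$ and the graph projection $T\mapsto P_T$ give commutative squares
$$\begin{array}{ccc}\hat{\mathcal R}_K&\longrightarrow&U_K\\ \downarrow&&\downarrow\\ \hat{\mathcal R}_F&\longrightarrow&U_F\end{array}\qquad\qquad \begin{array}{ccc}\mathcal R_K&\longrightarrow&G_K\\ \downarrow&&\downarrow\\ \mathcal R_F&\longrightarrow&G_F\end{array}$$
whose vertical maps are inclusions.

We call a map a *compact equivalence* if it is a weak homotopy equivalence and induces a bijection on homotopy classes of maps from every compact space. A *matrix summand* of $\mathcal N$ is a direct summand isomorphic to $M_n(\mathbf C)$ for some $n\ge1$.

**Theorem A.** *The vertical maps are always compact equivalences. Each horizontal map is a compact equivalence if and only if $\mathcal N$ has no matrix summand.*

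See Corollary 3.3 and Theorem 6.1.

**Theorem B.** *If $\mathcal N$ is properly infinite, then for compact $X$ there are natural bijections*
$$[X,\hat{\mathcal R}_F]\cong K_1(C(X,\mathcal K)),\qquad [X,\mathcal R_F]\cong K_0(C(X,\mathcal K)).$$
*The first bijection also exists for factors of type* II$_1$. *For every factor of type* II, *the group $\pi_i(\hat{\mathcal R}_F)$ is $\mathbf R$ for odd $i$ and trivial for even $i$, and the spectral flow is an isomorphism $\pi_1(\hat{\mathcal R}_F)\to\mathbf R$.*

See Theorems 6.2 and 6.3. In a factor of type II$_1$ every closed densely defined affiliated operator is Fredholm. Thus $\hat{\mathcal R}_F$ is the real vector space of *all* self-adjoint affiliated operators, and the gap topology makes this vector space a classifying space for odd $K$-theory. For a matrix algebra the same space is contractible.

**Diffuse algebras.** The reason for this difference is local. A von Neumann algebra is *diffuse* if it has no minimal projections. The next theorem needs no trace.

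**Theorem C.** *A von Neumann algebra $\mathcal N$ is diffuse if and only if for every open set $O\subset U(\mathcal N)$ the Cayley transform $\kappa^{-1}(O)\to O$ is a homotopy equivalence.*

See Theorem 5.3. In particular, $\hat{\mathcal R}_F\to U_F$ is a homotopy equivalence for every algebra of type II.

**The proofs.** A unitary is a Cayley transform exactly when $1$ is not one of its eigenvalues. The task is therefore to remove this eigenvalue from all members of a family at once. In Section 3 a Möbius transformation with operator coefficients reduces the problem to compact resolvents. In a properly infinite algebra one explicit perturbation then suffices (Section 4).

A finite algebra has no room for that perturbation. Instead, we show in Section 5 that in a diffuse algebra having a kernel is a condition of infinite codimension. This argument uses no spectral gap and no continuity of kernels.

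## 2. Operators as unitaries

**Two properties of $\mathcal K$.** The elements whose left and right supports have finite trace are dense in $\mathcal K$. A finite supremum of projections of finite trace again has finite trace. This gives the first property.

(K1) For every compact $C\subset\mathcal K$ and $\varepsilon>0$ there is a projection $e$ of finite trace such that $\|x-exe\|<\varepsilon$ for all $x\in C$.

Since $H$ is separable, $1=\sum_{j\ge1} f_j$ for some orthogonal projections $f_j$ of finite trace. This gives the second.

(K2) The ideal $\mathcal K$ is weakly dense in $\mathcal N$ and contains the injective positive contraction $k_*=\sum 2^{-j}f_j$.

**The two cases.** We treat both squares simultaneously. In the *self-adjoint case* let
$$\mathcal M=\mathcal A=\mathcal N,\qquad \mathcal U=U(\mathcal N).$$
In the *odd case* let $\mathcal M=M_2(\mathcal N)$, $\gamma=p_0-p_\infty$, and
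$$\mathcal A=\{y\in\mathcal M:\gamma y\gamma=y^*\}.$$
If $u\in\mathcal A$ is unitary, then $\gamma u$ is a self-adjoint unitary. Let $\mathcal U$ consist of the unitaries $u\in\mathcal A$ such that $\gamma u$ is unitarily equivalent to $\gamma$ in $\mathcal M$. Nearby projections are unitarily equivalent, so $\mathcal U$ is open and closed in the set of unitaries belonging to $\mathcal A$.

In the odd case we write $\mathcal K$ also for $M_2(\mathcal K)$. We embed $\mathcal N$ diagonally in $\mathcal M$, so that it commutes with $\gamma$. Property (K1) holds with $e\in\mathcal N$.

In both cases we define three subsets of $\mathcal U$:

- $\mathcal U_F$, where $u+1$ is invertible modulo $\mathcal K$;
- $\mathcal U_K$, where $u-1\in\mathcal K$;
- $\mathcal U^\circ$, where $u-1$ is injective.

In the odd case the formula $u=\gamma(1-2p)$ identifies $G$ with $\mathcal U$. Since $u+1=2\gamma(p_0-p)$ and $u-1=2\gamma(p_\infty-p)$, it identifies $G_F$ with $\mathcal U_F$ and $G_K$ with $\mathcal U_K$.

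**2.1. Lemma.** *The horizontal maps of Theorem A are, up to homeomorphisms, the inclusions*
$$\mathcal U_K\cap\mathcal U^\circ\to\mathcal U_K,\qquad \mathcal U_F\cap\mathcal U^\circ\to\mathcal U_F.$$
*Every unitary $u\in\mathcal A$ such that $u-1$ is injective belongs to $\mathcal U$.*

*Proof.* The Cayley transform is a bijection from the self-adjoint operators affiliated with $\mathcal M$ onto the unitaries of $\mathcal M$ without the eigenvalue $1$. We have
$$\kappa(A)=1-2(1+A^2)^{-1}-2iA(1+A^2)^{-1},\qquad P_T=\begin{pmatrix}R&T^*R'\\ TR&1-R'\end{pmatrix},$$
where $R=(1+T^*T)^{-1}$ and $R'=(1+TT^*)^{-1}$. Taking $T=A$ shows that $\kappa$ is a homeomorphism onto its image. The identities
$$|\kappa(A)+1|=2|A|(1+A^2)^{-1/2},\qquad |\kappa(A)-1|=2(1+A^2)^{-1/2}$$
complete the self-adjoint case.

In the odd case, the rule
$$T\longmapsto A=\begin{pmatrix}0&-iT^*\\ iT&0\end{pmatrix}$$
is a bijection onto the self-adjoint operators affiliated with $\mathcal M$ that satisfy $\gamma A\gamma=-A$, or equivalently $\kappa(A)\in\mathcal A$. The operator $T$ is Fredholm, or has compact resolvent, exactly when $A$ has the same property. The formulas above give $\kappa(A)=\gamma(1-2P_T)$.

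It remains to check that $P_T\in G$. With $F=TR^{1/2}$, the unitary
$$\begin{pmatrix}(1-F^*F)^{1/2}&-F^*\\ F&(1-FF^*)^{1/2}\end{pmatrix}$$
conjugates $p_0$ to $P_T$. ∎

**The polar retraction.** For invertible $y\in\mathcal M$ put $r(y)=y(y^*y)^{-1/2}$. The map $r$ is smooth, commutes with taking adjoints, and preserves $\mathcal A$ and $1+\mathcal K$.

Suppose that $u\in\mathcal U$, $y\in\mathcal A$ and $\|y-u\|<1$. Then $r((1-s)u+sy)$, $0\le s\le1$, is a path in $\mathcal U$. Since $r(y)=u\,r(u^*y)$, the distance $\|r(y)-u\|$ tends to $0$ with $\|y-u\|$, uniformly in $u$.

**Compact equivalences.** Compact equivalences are stable under finite products and have the two-out-of-three property. An inclusion $B\subset A$ is a compact equivalence if it satisfies the following condition.

(C) For every compact $X$ and closed $Y\subset X$, every map $(X,Y)\to(A,B)$ is homotopic, as a map of pairs, to a map into $B$.

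To see this, apply (C) to the pairs $(D^n,S^{n-1})$, $(X,\varnothing)$ and $(X\times[0,1],X\times\{0,1\})$.

The next lemma is the usual Baire category argument for $Z$-sets; compare [To].

**2.2. Lemma.** *Let $\mathcal Y$ be $\mathcal U$ or $\mathcal U_K$. Suppose that every map from a compact space to $\mathcal Y$ is a uniform limit of maps to $\mathcal Y\cap\mathcal U^\circ$. Then $O\cap\mathcal U^\circ\to O$ is a compact equivalence for every open $O\subset\mathcal Y$.*

*Proof.* Fix a faithful normal state $\varphi$ on $\mathcal M$, and let $E(u)$ be the projection onto $\ker(u-1)$. The function
$$\varphi(E(u))=\inf_n\varphi\big(((2+u+u^*)/4)^n\big)$$
is upper semicontinuous. Hence the sets $Z_m=\{u\in\mathcal Y:\varphi(E(u))\ge1/m\}$ are closed. Their union is $\mathcal Y\setminus\mathcal U^\circ$.

Let $f:(X,Y)\to(O,O\cap\mathcal U^\circ)$ be as in (C). Let $\mathcal C$ be the complete metric space of maps $X\to\mathcal Y$ that agree with $f$ on $Y$. The maps missing $Z_m$ form an open subset of $\mathcal C$. We claim that this subset is dense.

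Take $g\in\mathcal C$. For all sufficiently small $\delta>0$, the open set
$$V=\{x\in X:\operatorname{dist}(g(x),Z_m)>\delta\}$$
contains $Y$. Choose a continuous $\rho:X\to[0,1]$ equal to $0$ on $Y$ and to $1$ outside $V$. Choose $g':X\to\mathcal Y\cap\mathcal U^\circ$ so close to $g$ that $g''=r((1-\rho)g+\rho g')$ is within $\delta$ of $g$. Then $g''\in\mathcal C$. It misses $Z_m$ on $V$ by the definition of $V$, and it equals $g'$ outside $V$. This proves the claim.

By Baire's theorem, there are maps $g\in\mathcal C$ with values in $\mathcal U^\circ$ arbitrarily close to $f$. If $g$ is close enough, then $r((1-s)f+sg)$ is a homotopy in $O$, constant on $Y$. So (C) holds. ∎

## 3. From Fredholm operators to compact resolvents

**A Möbius transformation.** The obvious deformation of $\mathcal U_F$ into $\mathcal U_K$ collapses an arc of the circle to the point $1$. It creates the eigenvalue that we need to avoid. We use the classical operator version of $z\mapsto(z+t)/(1+tz)$ instead.

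Let $t\in\mathcal N$ satisfy $0\le t\le1$, and put
$$d=(1-t^2)^{1/2},\qquad a=(1-t)^{1/2}(1+t)^{-1/2}.$$
For a unitary $u\in\mathcal M$ such that $1+tu$ is invertible, define
$$\mu_t(u)=t+d\,u(1+tu)^{-1}d.$$

**3.1. Lemma.** *The operator $\mu_t(u)$ is unitary, $\mu_t(u^*)=\mu_t(u)^*$, and*
$$\mu_t(u)-1=a\,(u-1)(1+tu)^{-1}d.\tag{1}$$
*If $\|t\|<1$, then also*
$$\mu_t(u)+1=a^{-1}(u+1)(1+tu)^{-1}d.\tag{2}$$

*Proof.* Since $(1+tu)^*=u^*(1+tu^*)u$, the operator $\mu_t(u^*)$ is defined. The identity $(1+u^*t)^{-1}u^*=u^*(1+tu^*)^{-1}$ shows that it equals $\mu_t(u)^*$.

For a vector $\xi$ put $\zeta=(1+tu)^{-1}d\xi$. Then
$$\mu_t(u)\xi=t\xi+du\zeta,\qquad \zeta=d\xi-tu\zeta .$$
The matrix $\begin{pmatrix}t&d\\ d&-t\end{pmatrix}$ is unitary and $\|u\zeta\|=\|\zeta\|$, so $\mu_t(u)$ is an isometry. Its adjoint $\mu_t(u^*)$ is an isometry for the same reason.

Using $a(1+t)=d$ and $ad=1-t$, we obtain
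$$a(u-1)\zeta=a(1+t)u\zeta-ad\xi=\mu_t(u)\xi-\xi .$$
If $\|t\|<1$, then likewise
$$a^{-1}(u+1)\zeta=a^{-1}(1-t)u\zeta+a^{-1}d\xi=\mu_t(u)\xi+\xi .\qquad∎$$

**3.2. Theorem.** *Let $X$ be compact and let $f:X\to\mathcal U_F$ be continuous. There is a homotopy $f_s:X\to\mathcal U_F$ such that $f_0=f$ and $f_1(X)\subset\mathcal U_K$. If $f(x)$ belongs to $\mathcal U^\circ$, or to $\mathcal U_K$, then so does $f_s(x)$ for every $s$.*

*Proof.* By compactness there is $\varepsilon>0$ such that, for every $x$, the spectrum of $f(x)$ modulo $\mathcal K$ misses the arc $|z+1|<2\varepsilon$. Let $\psi$ be a continuous function from the circle to $[0,1]$ with $\psi(\bar z)=\psi(z)$. Take it equal to $1$ where $|z+1|\le\varepsilon$ and to $0$ where $|z+1|\ge2\varepsilon$.

The operators $\psi(f(x))$ form a compact subset of $\mathcal K$. By (K1) there is a projection $e\in\mathcal N$ of finite trace such that $\|(1-e)\psi(f(x))\|\le1/2$ for all $x$. Put
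$$t=(1-e)(1-k_*)(1-e).$$
Then $0\le t\le1$, and $1-t=e+(1-e)k_*(1-e)$ is an injective element of $\mathcal K$.

We claim that $1+tu$ is invertible for $u=f(x)$. Suppose that $(1+tu)\xi_n\to0$ for some unit vectors $\xi_n$, and put $\eta_n=u\xi_n$. Then $\|t\eta_n\|\to1$. Since $(1-t)^2\le1-t^2$, it follows that $\eta_n-t\eta_n\to0$. Hence $(u+1)\xi_n\to0$ and $(u+1)\eta_n\to0$. This implies $\eta_n-\psi(u)\eta_n\to0$, and therefore
$$\limsup\|t\eta_n\|\le\|(1-e)\psi(u)\|\le1/2 ,$$
a contradiction. Thus $1+tu$ is bounded below. The same argument applies to $1+tu^*$, which is unitarily equivalent to $(1+tu)^*$. The claim follows.

For $s<1$ the operator $1+stu$ is invertible as well. So $f_s(x)=\mu_{st}(f(x))$ is continuous on $X\times[0,1]$. In the odd case it lies in $\mathcal A$, because $t$ commutes with $\gamma$ and $\mu_{st}$ commutes with adjoints. In both cases it lies in $\mathcal U$, since $f_0=f$.

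Formula (2) shows that $f_s(x)\in\mathcal U_F$ for $s<1$. Formula (1) shows that $f_1(x)\in\mathcal U_K$, because $a\in\mathcal K$ when $s=1$. It also shows that $\mathcal U_K$ is preserved. Finally, $a$ and $d$ are injective for every $s$, so (1) shows that $\mathcal U^\circ$ is preserved. ∎

**3.3. Corollary.** *The vertical maps of Theorem A are compact equivalences.*

*Proof.* By Lemma 2.1 and Theorem 3.2, they satisfy (C). ∎

**Remark.** In terms of operators, $\mu_t$ is formally $A\mapsto a^{-1}Aa^{-1}$. Using an injective compact operator to make a resolvent compact is a familiar device for $B(H)$. In type II an injective operator need not be bounded below on a subspace of finite trace. For this reason $a$ is taken equal to $1$ on a projection adapted to the family.

## 4. Properly infinite algebras

**Copies of a finite projection.** In this section $\mathcal N$ is properly infinite. Let $e$ be a projection of finite trace. If $v_0,v_1,\dots\in\mathcal N$ are isometries with orthogonal ranges, then the projections $v_jev_j^*$ are orthogonal and equivalent to $e$. Equivalent finite projections are unitarily equivalent. After a conjugation we therefore obtain orthogonal equivalent projections
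$$e=e_0,\ e_1,\ e_2,\ \dots\tag{3}$$

**4.1. Lemma.** *There is an injective positive contraction $k\in\mathcal N\cap\mathcal K$ such that $kH\cap eH=0$.*

*Proof.* Let $q=\sum e_j$. The equivalences between the $e_j$ identify $qH$ with $eH\otimes\ell^2$, in such a way that $1\otimes B(\ell^2)\subset q\mathcal Nq$ and $eH=eH\otimes\delta_0$.

An injective positive compact contraction $k_0$ of $\ell^2$ is not surjective. After a unitary conjugation we may assume that $\delta_0$ is not in its range. Put
$$k=1\otimes k_0+(1-q)k_*(1-q).$$
This is an injective positive contraction, and it belongs to $\mathcal K$ because $\tau(e)<\infty$.

Suppose that $k\xi=\eta\otimes\delta_0$. Pairing with $\eta$ in the first factor shows that $\|\eta\|^2\delta_0$ is in the range of $k_0$. Hence $\eta=0$. ∎

**4.2. Theorem.** *Every map $f$ from a compact space to $\mathcal U_K$ is a uniform limit of maps to $\mathcal U_K\cap\mathcal U^\circ$.*

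*Proof.* By (K1), the maps $r(1+e(f-1)e)$, where $e\in\mathcal N$ has finite trace, come arbitrarily close to $f$. So we may assume that $f-1=e(f-1)e$.

Take $k$ from Lemma 4.1. Let $b=k$ in the self-adjoint case and $b=\begin{pmatrix}0&k\\k&0\end{pmatrix}$ in the odd case. Then $b$ is injective, and its range meets the range of $e$ only in $0$. For $0<\delta<1$ put
$$w=\exp(i\delta b),\qquad g=wfw.$$
In the odd case $\gamma w\gamma=w^*$, so $g$ takes values in $\mathcal A$. In both cases $g$ takes values in $\mathcal U_K$ and tends to $f$ as $\delta\to0$.

Suppose that $g(x)\xi=\xi$, and put $\eta=w\xi$. Then
$$(w^{-2}-1)\eta=(f(x)-1)\eta .$$
The right side lies in the range of $e$. The left side equals $b\,\theta(b)\eta$, where the continuous function $\theta(\lambda)=(\exp(-2i\delta\lambda)-1)/\lambda$ has no zeros in $[-1,1]$. Hence both sides vanish. Since $b\,\theta(b)$ is injective, $\eta=0$ and $\xi=0$. ∎

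**Remark.** The same construction applies to any unitary in $\mathcal A\cap(1+\mathcal K)$. It joins that unitary, through unitaries of the same kind, to one without the eigenvalue $1$. By Lemma 2.1, it follows that for properly infinite $\mathcal N$ the space $\mathcal U_K$ consists of *all* unitaries in $\mathcal A\cap(1+\mathcal K)$.

## 5. Diffuse algebras

**Codimension without a gap.** Von Neumann and Wigner [NW] counted the conditions for a Hermitian matrix to have a multiple eigenvalue. In such a count, the codimension of having a kernel with projection $E$ is the real dimension of the space of compressions $EhE$, $h=h^*$. In a diffuse algebra this dimension is infinite for every $E\ne0$.

The usual way to make the count rigorous requires an isolated eigenvalue. The following lemma works with secants instead.

**5.1. Lemma.** *Let $\Omega\subset\mathbf R^n$ be open, let $\mathfrak h$ be a real Banach space, and let $x:\Omega\times\mathfrak h\to B(H)$ be of class $C^1$ in norm. Let $h_1,h_2,\dots\in\mathfrak h$ satisfy $\sum\|h_j\|<\infty$, and let $\partial_j$ denote the derivative in the direction $h_j$. Denote by $E(z)$ and $E'(z)$ the projections onto $\ker x(z)$ and $\ker x(z)^*$.*

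*Suppose that whenever $E(z)\neq0$, the operators $E'(z)\,\partial_jx(z)\,E(z)$ span a real vector space of dimension greater than $n$. Equip $S=[0,1]^{\mathbf N}$ with the product Lebesgue measure, and put $h(s)=\sum s_jh_j$. Then for almost every $s\in S$ the operator $x(b,h(s))$ is injective for all $b\in\Omega$.*

*Proof.* Let $W\subset\Omega\times S\times H^{n+1}\times H^{n+1}$ consist of the points $(b,s,\xi,\eta)$ such that, with $z=(b,h(s))$,
$$x(z)\xi_l=0,\qquad x(z)^*\eta_l=0\qquad(0\le l\le n).$$
This is a closed subset of a Polish space. For a set $J$ of $n+1$ indices, let $W_J\subset W$ be the open subset on which the matrix
$$\big(\operatorname{Re}\langle\partial_jx(z)\xi_l,\eta_l\rangle\big)_{j\in J,\ 0\le l\le n}$$
is invertible.

Suppose that $x(b,h(s))$ is not injective. Choose $J$ such that the operators $E'\,\partial_jx\,E$, $j\in J$, are linearly independent over $\mathbf R$. The functionals $y\mapsto\operatorname{Re}\langle y\xi,\eta\rangle$, with $\xi\in EH$ and $\eta\in E'H$, separate the points of their span. So $n+1$ of these functionals form a basis of the dual space, and $(b,s)$ lies under a point of $W_J$.

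There are countably many sets $J$, and $W$ is second countable. It is therefore enough to show that each point $w^0\in W_J$ has an open neighborhood $V\subset W$ whose image in $S$ is null. That image is analytic, and hence measurable ([K], Theorem 21.10). By Fubini's theorem we may fix the coordinates $s_j$ with $j\notin J$.

Let $z^0,\xi^0,\eta^0$ correspond to $w^0$. Regard $v=(\beta,\sigma)\in\mathbf R^n\times\mathbf R^J$ as the tangent vector $(\beta,\sum_{j\in J}\sigma_jh_j)$, and define
$$D:\mathbf R^n\times\mathbf R^J\to\mathbf R^{n+1},\qquad (Dv)_l=\operatorname{Re}\langle dx_{z^0}(v)\,\xi^0_l,\eta^0_l\rangle .$$
This map is onto, so its kernel has dimension $n$. Let $\Pi$ be the orthogonal projection onto the kernel. There is $c>0$ such that $|Dv|\ge c\,|v-\Pi v|$ for all $v$.

Choose open balls around $z^0$, $\xi^0$ and $\eta^0$ such that replacing these points by any points of the balls changes $D$ by at most $c/2$ in norm. Let $V$ be the corresponding neighborhood of $w^0$.

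Take two points $(b,s,\xi,\eta)$ and $(b',s',\xi',\eta')$ of $V$ having the fixed coordinates outside $J$. Put $v=(b'-b,\,s'_J-s_J)$. For each $l$,
$$\langle(x(z')-x(z))\xi'_l,\eta_l\rangle=\langle x(z')\xi'_l,\eta_l\rangle-\langle\xi'_l,x(z)^*\eta_l\rangle=0 .$$
Write $x(z')-x(z)$ as the integral of $dx(v)$ along the segment from $z$ to $z'$. The choice of the balls then gives $|Dv|\le c|v|/2$. Hence $|v-\Pi v|\le|v|/2$, and so $|v|\le2|\Pi v|$.

Thus the pairs $(b,s_J)$ that occur form a Lipschitz image of a subset of $\mathbf R^n$. Their projection to $\mathbf R^J$, which has dimension $n+1$, is null. ∎

**5.2. Theorem.** *Let $\mathcal N$ be diffuse, and in the odd case assume also that $\mathcal N$ is finite. Let $\mathcal Y$ be $\mathcal U$ or $\mathcal U_K$. Then every map $f$ from a compact space $X$ to $\mathcal Y$ is a uniform limit of maps to $\mathcal Y\cap\mathcal U^\circ$.*

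*Proof.* Using a partition of unity, approximate $f$ by a map $f_0$ with values in the real affine span $L$ of finitely many values of $f$. Let
$$\Omega=\{b\in L:\operatorname{dist}(b,\mathcal Y)<1\}.$$
This is an open subset of a finite-dimensional space, and we may assume that it contains $f_0(X)$. The map $r:\Omega\to\mathcal Y$ is smooth, and $r\circ f_0$ is as close to $f$ as we wish.

Let $\mathfrak h$ be the self-adjoint part $\mathcal M_{sa}$ of $\mathcal M$ if $\mathcal Y=\mathcal U$, and the self-adjoint part of $\mathcal K$ if $\mathcal Y=\mathcal U_K$. By separability of $H$, together with (K2) in the second case, there is a sequence $h_j\in\mathfrak h$ whose real span is weakly dense in $\mathcal M_{sa}$. We may scale it so that $\sum\|h_j\|$ is arbitrarily small.

For $h\in\mathfrak h$ consider the unitary $c=c(h)=(1+ih)(1-ih)^{-1}$. Its derivatives are
$$\partial_jc=i\,g_j\,c,\qquad g_j=2(1-ih)^{-1}h_j(1+ih)^{-1}.$$
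For every $h$, the real span of the $g_j$ is again weakly dense in $\mathcal M_{sa}$. We shall use two further facts. Finite-dimensional subspaces are weakly closed. Also, $\mathcal M$ is diffuse, so $E\mathcal ME$ is infinite-dimensional for every projection $E\ne0$.

In the self-adjoint case put $u(b,h)=c(h)\,r(b)$ and $x=u-1$. Here $E'=E$ and $uE=E$, so
$$E\,\partial_jx\,E=i\,Eg_jE .$$
The real span of these operators is weakly dense in $iE\mathcal M_{sa}E$. If $E\ne0$, it is therefore infinite-dimensional.

In the odd case put
$$\sigma=c(h)\,\gamma\,r(b)\,c(h)^*,\qquad u(b,h)=\gamma\sigma,\qquad x=\sigma-\gamma .$$
Then $u-1=\gamma x$. The operator $x$ is self-adjoint, so $E'=E$. The relation $x\gamma=-\sigma x$ shows that $\ker x$ is invariant under $\gamma$. With $q=(1+\sigma)/2$, we therefore have $E=E_++E_-$, where
$$E_+=q\wedge p_0,\qquad E_-=1-q\vee p_0 .$$
On the range of $E_\pm$, both $\sigma$ and $\gamma$ equal $\pm1$.

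Let $\operatorname{Tr}$ be the center-valued trace of the finite algebra $\mathcal M$. Since $\operatorname{Tr}q=\operatorname{Tr}p_0=1/2$, Kaplansky's formula gives
$$\operatorname{Tr}(q\wedge p_0)+\operatorname{Tr}(q\vee p_0)=1 .$$
Hence $E_+$ and $E_-$ are equivalent. If $E\neq0$, it follows that $E_-\mathcal M_{sa}E_+=E_-\mathcal ME_+$ is infinite-dimensional. Now $\partial_jx=i[g_j,\sigma]$, and so
$$E_-\,\partial_jx\,E_+=2i\,E_-g_jE_+ .$$
Thus the operators $E\,\partial_jx\,E$ again span an infinite-dimensional space.

In both cases $u$ takes values in $\mathcal Y$ and Lemma 5.1 applies. For almost every $s$, the map $u(f_0(\cdot),h(s))$ takes values in $\mathcal Y\cap\mathcal U^\circ$. It is close to $r\circ f_0$, because $\|h(s)\|\le\sum\|h_j\|$. ∎

**5.3. Theorem.** *Let $\mathcal N$ be any von Neumann algebra. The map $\kappa^{-1}(O)\to O$ is a homotopy equivalence for every open $O\subset U(\mathcal N)$ if and only if $\mathcal N$ is diffuse.*

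*Proof.* Suppose that $\mathcal N$ is diffuse. In the self-adjoint case with $\mathcal Y=\mathcal U$, the proofs of Lemma 2.2 and Theorem 5.2 do not use a trace. They show that $O\cap\mathcal U^\circ\to O$ is a weak homotopy equivalence for every open $O$. By definition, this means that the complement of $\mathcal U^\circ$ is locally homotopy negligible.

The space $\mathcal U$ is a metric ANR, being a retract of an open subset of a Banach space. By Toruńczyk's theorem ([To], Theorem 3.1), the complement of a locally homotopy negligible set in a metric ANR is an ANR. So $O$ and $O\cap\mathcal U^\circ$ are both ANRs. They have the homotopy type of CW-complexes, and the weak equivalence between them is a homotopy equivalence.

Suppose now that $e$ is a minimal projection. Let $O$ be a small connected open neighborhood of $2e-1$. For $u\in O$, the spectral projection of $u$ for an arc around $1$ is close to $e$, and is therefore minimal. On its range $u$ acts as a scalar $\lambda(u)$, which depends continuously on $u$. We have $u\in\mathcal U^\circ$ exactly when $\lambda(u)\ne1$. Both signs of $\operatorname{Im}\lambda(u)$ occur, so $O\cap\mathcal U^\circ$ is disconnected. ∎

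## 6. Classifying spaces and spectral flow

**6.1. Theorem.** *Each horizontal map of Theorem A is a compact equivalence if and only if $\mathcal N$ has no matrix summand.*

*Proof.* By Corollary 3.3, it is enough to consider the upper horizontal maps. For a direct sum of two algebras, all our spaces and maps are products. Write $\mathcal N$ as the sum of a finite algebra and a properly infinite one.

For the properly infinite summand the maps are compact equivalences, by Theorem 4.2 and Lemma 2.2. In a finite algebra, the central support of a minimal projection cuts out a matrix summand. So if $\mathcal N$ has no matrix summand, its finite part is diffuse, and Theorem 5.2 and Lemma 2.2 apply to it.

Conversely, suppose that $M_n(\mathbf C)$ is a summand. The corresponding factor of the source is a finite-dimensional vector space. The corresponding factor of the target is $U(n)$, or the Grassmannian of $n$-planes in $\mathbf C^{2n}$. The maps then fail to be surjective on $\pi_1$ and $\pi_2$ respectively. ∎

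**Stabilization.** Let $\mathcal U_K^{(n)}$ be the space $\mathcal U_K$ for the algebra $M_n(\mathcal N)$. The maps $u\mapsto u\oplus1$ make these spaces an increasing sequence.

In the self-adjoint case, $\mathcal U_K^{(n)}$ is the unitary group of $1+M_n(\mathcal K)$. In the odd case with $\mathcal N$ properly infinite, the remark after Theorem 4.2 identifies it with the space of all projections in $(0_n\oplus1_n)+M_{2n}(\mathcal K)$. By the standard descriptions of the $K$-groups [WO], for compact $X$ the colimit
$$\operatorname{colim}_n\,[X,\mathcal U^{(n)}_K]$$
is $K_1(C(X,\mathcal K))$ in the first case and $K_0(C(X,\mathcal K))$ in the second.

**6.2. Theorem.** *If $\mathcal N$ is properly infinite, then for compact $X$ there are natural bijections*
$$[X,\hat{\mathcal R}_F]\cong K_1(C(X,\mathcal K)),\qquad[X,\mathcal R_F]\cong K_0(C(X,\mathcal K)).$$
*The first also exists if $\mathcal N$ is a factor of type* II$_1$.

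*Proof.* These algebras have no matrix summands. By Corollary 3.3 and Theorem 6.1, it is enough to show that $\mathcal U_K\to\mathcal U_K^{(n)}$ is a compact equivalence.

For a factor of type II$_1$, this map is the inclusion $U(\mathcal N)\to U(M_n(\mathcal N))$, which is known to be a homotopy equivalence. See Schröder [S], and Rieffel [R], Theorem 4.13. Rieffel's theorem applies because, for every $m$, the factor is an algebra of $m\times m$ matrices over an algebra of stable rank one.

Now let $\mathcal N$ be properly infinite. We check (C) for a map $f:(X,Y)\to(\mathcal U^{(n)}_K,\mathcal U_K)$. By (K1) there is $e\in\mathcal N$ of finite trace such that, with $\tilde e=e\oplus\dots\oplus e$, the map $1+\tilde e(f-1)\tilde e$ is close to $f$. Applying $r$ to the segment between these two maps gives a homotopy of pairs. So we may assume that $f-1=\tilde e(f-1)\tilde e$.

Take the projections $e_j$ from (3). In $M_n(\mathcal N)$ the projections
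$$0\oplus e\oplus\dots\oplus e\qquad\text{and}\qquad(e_1+\dots+e_{n-1})\oplus0\oplus\dots\oplus0$$
are orthogonal and equivalent. Let $v$ be a partial isometry from the first to the second. The unitaries $w_s=\exp(s\pi(v-v^*)/2)$, $0\le s\le1$, rotate the first projection into the second and fix the range of $e\oplus0\oplus\dots\oplus0$ pointwise. In the odd case they act diagonally and commute with $\gamma$. The homotopy $w_sfw_s^*$ is constant on $Y$ and ends in $\mathcal U_K$. ∎

**Spectral flow.** We recall Wahl's definition ([W], Sections 3 and 4) for a loop $A_t$ in $\hat{\mathcal R}_F$ based at an invertible operator. Let $\chi:\mathbf R\to[-1,1]$ be continuous, odd and non-decreasing. Assume that it vanishes only at $0$ and equals $\pm1$ outside a sufficiently small interval. Then
$$u_t=\exp(\pi i(\chi(A_t)+1))$$
is a loop in $U_K$, and the spectral flow of $A_t$ is the winding number of $u_t$. The winding number is a homomorphism $\pi_1(U_K)\to\mathbf R$. For a projection $e$ of finite trace, it takes the loop $\exp(2\pi ite)$ to $\tau(e)$.

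**6.3. Theorem.** *Let $\mathcal N$ be a factor of type* II. *Then $\pi_i(\hat{\mathcal R}_F)$ is isomorphic to $\mathbf R$ for odd $i$ and is trivial for even $i$. The spectral flow is an isomorphism $\pi_1(\hat{\mathcal R}_F)\to\mathbf R$.*

*Proof.* The weak equivalences established above give
$$\pi_i(\hat{\mathcal R}_F)\cong\pi_i(U_F)\cong\pi_i(U_K)\cong K_{i+1}(\mathcal K).$$
The algebra $\mathcal K$ is the inductive limit of its corners $e\mathcal Ne$ with $0<\tau(e)<\infty$, and these are factors of type II$_1$. Hence $K_1(\mathcal K)=0$, and $\tau:K_0(\mathcal K)\to\mathbf R$ is an isomorphism. Bott periodicity gives the first claim.

The Bott isomorphism takes $[e]$ to the loop $\exp(2\pi ite)$. So the winding number is an isomorphism $\pi_1(U_K)\to\mathbf R$.

It remains to compare the loops $u_t$ and $\kappa(A_t)$. We have $u_t=g(\kappa(A_t))$, where $g(\exp i\theta)=\exp(i\Gamma(\theta))$. Here $\Gamma$ is a continuous non-decreasing self-map of $[0,2\pi]$ that fixes the endpoints and takes the value $\pi$ only at $\pi$. The linear homotopy from $\Gamma$ to the identity preserves these properties. It therefore gives a free homotopy in $U_F$ from $u_t$ to $\kappa(A_t)$.

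Since $U_K$ is a connected group, base points do not matter. Thus the spectral flow is the composition of the isomorphism $\pi_1(\hat{\mathcal R}_F)\cong\pi_1(U_K)$ with the winding number. ∎

**Example.** Let $\mathcal N$ be a factor of type II$_1$ with $\tau(1)=1$, and let $v\in\mathcal N$ be a unitary without eigenvalues. Then $\kappa^{-1}(\exp(2\pi it)\,v)$ is a loop of self-adjoint operators with spectral flow $1$. It cannot be contracted through self-adjoint affiliated operators.

**Algebras with matrix summands.** If $\mathcal N$ has finitely many matrix summands, they contribute contractible factors to the spaces of operators, and Theorem A applies to the remaining summand.

When there are infinitely many matrix summands, Theorem A shows that the Cayley transform and the graph map are not weak equivalences, but we do not determine the homotopy type of the spaces of operators. It can be far from $K$-theory. For example, let $\mathcal N=\ell^\infty$ with the counting trace. A self-adjoint Fredholm operator is a real sequence that is eventually bounded away from $0$. Its sequence of signs, up to finitely many changes, is constant along paths. So $\hat{\mathcal R}_F$ has uncountably many path components, whereas $K_1(\mathcal K)=K_1(c_0)=0$.
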